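# Non-perturbative $c_T$ from the Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The stress tensor coefficient $c_T$ of the 3d $\mathcal N=4$ $U(N)$ theory with one adjoint and $N_f$ fundamental hypermultiplets is the average of a two-body operator in a Fermi gas. This average has so far been known only perturbatively in $1/N$. We compute it at fixed $\hbar$, without the WKB expansion, by solving a $2\times2$ Riemann–Hilbert problem at large chemical potential. For every $N_f\ge3$ we obtain the complete one-instanton correction to $c_T$, which is of order $e^{-2\pi\sqrt{2N/N_f}}$, with an exponentially smaller error bound. We also derive the $N$-independent constant in $c_T$ and the worldsheet instanton coefficient conjectured by Hatsuda and Okuyama.

## 1 Introduction

Localization reduces the sphere partition function of an M2-brane gauge theory to a matrix model [1], which is often an ideal Fermi gas [2]. One example is the $N_f$ (or ADHM) model: a $U(N)$ theory with one adjoint and $N_f$ fundamental hypermultiplets, dual to M-theory on $AdS_4\times S^7/\mathbb Z_{N_f}$ [3,4]. Squashing the sphere with parameter $b$ gives access to the stress tensor two-point coefficient [5],
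$$c_T=-\frac{32}{\pi^2}\,\partial_b^2\log Z_b\big|_{b=1}. \tag{1.1}$$
Chester, Kalloor and Sharon [6] wrote (1.1) as a two-body average in the Fermi gas. Using the WKB expansion and numerical integration, they found $c_T$ to all orders in $1/N$, up to an additive constant. They left that constant and the non-perturbative terms open.

Much has since been learned about the perturbative part. An Airy formula for $Z_b$ was conjectured in [7]. Its normalization was studied in [8] and computed from a proposed localization of M-theory in [9,10].

Less is known about instantons. On the round sphere, the leading worldsheet instanton of the $N_f$ model was conjectured in [4] and matched by an M2-brane computation up to a numerical factor [11]. Instantons at leading WKB order were studied in [12]. On the squashed sphere, which is what (1.1) requires, there are bulk predictions for the ABJM and $V^{5,2}$ theories [13]. For $N_f=1$, $\mathcal N=8$ supersymmetry relates $c_T$ to a mass derivative [14]. For $N_f>1$ we know of no computation or prediction of the non-perturbative part of $c_T$.

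Here we derive its leading term from the matrix model. Throughout,
$$f\equiv N_f\ge3,\qquad \kappa=\frac f2,\qquad\theta=\frac{2\pi}f,\qquad L=\frac\mu\kappa,\qquad C=\frac2{\pi^2f},\qquad B=\frac1{2f}-\frac f8 .$$
Let $\Xi_b=\sum_Ne^{\mu N}Z_b(N)$, $\Xi=\Xi_1$ and $T=\frac12\partial_b^2\log\Xi_b|_{b=1}$. We show that for $\mathrm{Re}\,\mu\to\infty$ with $|\mathrm{Im}\,\mu|\le\pi/4$,
$$\log\Xi=\frac C3\mu^3+B\mu+\mathcal A+j(\mu),\qquad j(\mu)=-\frac{2L+1}{\theta\sin\theta}\,e^{-2L}, \tag{1.2}$$
$$T=-\frac{4\mu^3}{3\pi^2f}-\Big(\frac f6+\frac5{6f}\Big)\mu+t+\frac{-4L^2+(2L+1)\Lambda+\Omega}{\theta\sin\theta}\,e^{-2L}. \tag{1.3}$$
The errors in both formulas are $O(\mu^ne^{-3L})$ for some fixed $n$. The constant $\mathcal A$ drops out of $c_T$. With $c_r=\cos\frac{\pi r}f/\sin^3\frac{\pi r}f$, the other constants are
$$\Lambda=\frac{2\pi^2}{3f^2}\Big(\frac6{\sin^2\frac\pi f}+1-f^2\Big),\qquad \Omega=\frac{4\pi^2}3-\frac{16\pi^2}{3f}+\frac{4\pi^3}{f^3}\Big(c_1+\frac4f\sum_{r=1}^{f-1}r\,c_r\Big), \tag{1.4}$$
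$$t=f^2\Big(\frac1{24}+\frac{3\pi^2}{128}\Big)+\frac18\,\mathrm{f.p.}\!\int dy\;y\coth\frac{fy}2\,\frac{(1+2\cosh y)^2}{\sinh^4y}. \tag{1.5}$$
Here f.p. is the Hadamard finite part at the origin, and integrals without limits run over $\mathbb R$.

The main new result is the instanton term in (1.3). It yields the formula (4.14) for $c_T$ in terms of Airy functions, whose non-perturbative part at large $N$ is
$$c_T^{\rm np}=\left[\frac{128}{3f}\,\frac{f^2-1-6/\sin^2\frac\pi f}{\sin\frac{2\pi}f}\sqrt{\frac{2N}f}+O(1)\right]e^{-2\pi\sqrt{2N/f}}. \tag{1.6}$$
Our tools are the Riemann–Hilbert formulation of integrable kernels [15], the nonlinear steepest descent method [16], and the solution of three-term difference equations by double sine functions, as in [17].

Section 2 expresses the correlators of the gas through a $2\times2$ matrix. Section 3 solves the model that describes an edge of the gas. Section 4 glues two edges together and computes $c_T$, and Section 5 concludes. The appendices collect the properties of the double sine function and evaluate the edge integrals.

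## 2 Fermi gas at fixed $\hbar$

On the round sphere,
$$\Xi=\sum_N\frac1{N!}\int\prod_{i=1}^N\frac{A(x_i)\,dx_i}{4\pi}\prod_{i<j}\tanh^2\frac{x_{ij}}2,\qquad A(x)=\frac{e^\mu}{(2\cosh\frac x2)^f}. \tag{2.1}$$
By the Cauchy identity, $\Xi=\det(1+DA)$ with $D(x,y)=1/(4\pi\cosh\frac{x-y}2)$. Since $D$ and $e^{-\mu}A$ are positive, $G=(1+DA)^{-1}D$ exists for $|\mathrm{Im}\,\mu|<\pi$. We write $\langle\cdot\rangle$ for normalized averages in (2.1).

Suppose that $\chi_1,\chi_2$ are analytic and $O(e^{|\mathrm{Re}\,x|/2})$ in $|\mathrm{Im}\,x|\le\pi$, and that on the real line they solve
$$\chi(x+i\pi)+\chi(x-i\pi)=A(x)\chi(x). \tag{2.2}$$
Equivalently, the following matrix is analytic in the strip $0\le\mathrm{Im}\,x\le\pi$ and obeys a jump condition for real $x$:
$$Y(x)=\begin{pmatrix}\chi_1(x)&\chi_1(x-i\pi)\\\chi_2(x)&\chi_2(x-i\pi)\end{pmatrix},\qquad Y(x+i\pi)=Y(x)\begin{pmatrix}A&1\\-1&0\end{pmatrix}. \tag{2.3}$$
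The determinant of $Y$ is $i\pi$-periodic and $O(e^{|\mathrm{Re}\,x|})$, so it is constant. If $\det Y=1$, then
$$G(x,y)=\frac i{2\pi}\,\frac{\chi_1(x)\chi_2(y)-\chi_2(x)\chi_1(y)}{\sinh(x-y)}. \tag{2.4}$$
To see this, call the right side $\tilde G$. Its poles at $x=y\pm i\pi$ agree with those of $D$, so $v=\tilde G-D$ is analytic and decaying in $|\mathrm{Im}\,x|\le\pi$. The residue theorem gives $v=D[v(\cdot+i\pi)+v(\cdot-i\pi)]$, and by (2.2) the bracket is $-A\tilde G$. Hence $(1+DA)\tilde G=D$.

We will need the correlators of
$$h(s)=\sum_j\frac1{\cosh(s-x_j)},\qquad \int h\,ds=\pi N .$$
Let $\tau(z)=\prod_j\tanh\frac{z-x_j}2$. Adding rows and columns to the Cauchy determinant and using Fredholm's formula for minors gives
$$\det[D(z_a,z'_b)]\,\Big\langle\prod_a\tau(z_a)\tau(z'_a)\Big\rangle=\det[G(z_a,z'_b)].$$
Set $z_a=s_a+\frac{i\pi}2$ and $z'_a=s'_a-\frac{i\pi}2$, so that $\tau(z_a)\tau(z'_a)=1-i(s_a-s'_a)h(s_a)+\dots$. Expanding the $1\times1$ and $2\times2$ identities in $s_a-s_a'$, we find
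$$\langle h(s)\rangle=i(Y^{-1}Y')_{11}=-2\pi(G-D)(s+\tfrac{i\pi}2,s-\tfrac{i\pi}2), \tag{2.5}$$
$$\langle h(s)h(s')\rangle_c=w(s-s')-\mathcal B(s,s'),\qquad w(s)=\frac1{4\cosh^2\frac s2}, \tag{2.6}$$
$$\mathcal B(s,s')=4\pi^2G(s+\tfrac{i\pi}2,s'+\tfrac{i\pi}2)\,G(s-\tfrac{i\pi}2,s'-\tfrac{i\pi}2)=\frac{\mathrm{tr}\,\Pi(s)\Pi(s')-1}{\sinh^2(s-s')}. \tag{2.7}$$
In these formulas $Y$ is evaluated on the midline $x=s+\frac{i\pi}2$, and $\Pi=Y\,\mathrm{diag}(1,0)\,Y^{-1}$.

Where $A$ is large there is a simple approximate solution. If $\psi(x+i\pi)=A(x)\psi(x)$, then
$$Y^\psi=\begin{pmatrix}\psi(x)&\psi(x-i\pi)\\1/\psi(x+i\pi)&1/\psi(x)\end{pmatrix} \tag{2.8}$$
satisfies (2.3) up to terms of relative order $A^{-2}$.

Our Fourier convention is $\hat g(q)=\int ds\,e^{-iqs}g(s)$, so that $\hat w=\pi q/\sinh\pi q$. We also write $(g_1,g_2)=\iint w(s-s')g_1(s)g_2(s')$. In estimates, $X\lesssim X'$ means that $|X|$ is at most $X'$ times fixed powers of $|\mu|$ and of the coordinates. Exponents in such bounds stand for their real parts.

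## 3 Edge model

The gas ends near $x=\pm L$. Close to the right edge, $A$ is approximately a translate of $e^{-\kappa x}$, so we first solve (2.2) for $A=e^{-\kappa x}$.

Let $a(p)$ be the double sine function (A.2), and put
$$u(x)=\int dp\,a(p)e^{ipx},\qquad c=\frac i{2\sin\theta},\qquad\psi_\pm(x)=\exp\Big[\mp\frac{i\kappa}{2\pi}\big(x\pm\tfrac{i\pi}2\big)^2\Big].$$
Bending both ends of the contour upwards shows that $u$ is entire. It solves (2.2) because $a(p-i\kappa)=2\cosh(\pi p)a(p)$. For $\mathrm{Re}\,x\to+\infty$, the poles of $a$ give $u=u_0e^{-x/2}+u_1e^{-3x/2}+O(xe^{-2x})$.

For $\mathrm{Re}\,x\to-\infty$ with bounded $\mathrm{Im}\,x$, we take the steepest descent lines through the saddles $p=\mp(x\pm\frac{i\pi}2)/\theta$. We join them on the negative imaginary axis, where $a$ has no poles and the integrand is $O(e^{-|x|^2/2\theta})$. The expansion (A.3) reduces each saddle to Gaussian integrals:
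$$u(x)=\sqrt{2\kappa}\,\sum_\pm\nu^{\pm1}\psi_\pm(x)\big[1\mp c\,e^{2(x\pm i\theta)}+O(e^{3x})\big],\qquad|\nu|=1. \tag{3.1}$$

The functions $e^xu(x\pm i\theta)$ also solve (2.2), and they are $O(e^{x/2})$ at $+\infty$. We take $\chi_{1,2}=\nu_1^{\pm1}e^xu(x\pm i\theta)/\sqrt{2\kappa}$, with the phase $\nu_1$ chosen so that (3.1) becomes
$$\chi_{1,2}=\big[1\pm c\,e^{2x}+O(e^{3x})\big]\psi_\mp+\big[m_{1,2}\,e^{2x}+O(e^{4x})\big]\psi_\pm . \tag{3.2}$$
The constants $m_{1,2}$ will not be needed. The resulting matrix $Y_e$ has unit determinant and approaches $Y^{\psi_-}$ at $-\infty$.

We define $G_e$, $h_e$ and $\mathcal B_e$ from $Y_e$ by (2.4), (2.5) and (2.7). The first has the representation
$$G_e(x,y)=\iint\frac{dp\,dp'}{2\pi}\,\frac{e^{ipx-ip'y}\,a(p)\,a(-p')}{2i\kappa\sinh\theta(p-p'-i0)}. \tag{3.3}$$
Indeed, multiplying (3.3) by $2\sinh(x-y)$ replaces $a(p)a(-p')$ by
$$a(p+i)a(-p'-i)-a(p-i)a(-p'+i)=4\sinh\theta(p-p')\sinh\theta(p+p')\,a(p+i)a(-p'+i).$$
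This cancels the denominator and leaves (2.4).

Denote the midline coordinate by $\xi$, and set $\eta_e=h_e+\kappa\xi/\pi$. Consider $\mathrm{Re}\,\xi\le0$ and $|\mathrm{Im}\,\xi|\le\theta/4$. Since $\kappa\ge\frac32$, (3.2) shows that the two off-diagonal entries of $Y_e\psi_-^{-\sigma_3}$ are $\lesssim e^{(3/2\pm\beta)\xi}$ for some $|\beta|\le\frac12$. Therefore
$$\eta_e-\frac{e^{2\xi}}{\sin\theta}\lesssim e^{3\xi},\qquad (Y_e)_{12}(Y_e)_{21}\lesssim e^{3\xi},\qquad w(\xi-\xi')\,\mathcal B_e\lesssim e^{3\min(\xi,\xi')}. \tag{3.4}$$
At $+\infty$, both $h_e$ and $\mathcal B_e-w$ decay exponentially.

Finally, we need the response to the deformation $Y_e\to\exp(i\lambda e^{-2\xi}\sigma_3)Y_e$. At first order in $\lambda$, (2.5) and (2.7) give $\delta h_e=\lambda(2e^{-2\xi}+\eta_\sigma)$ and $\delta\mathcal B_e=\lambda\mathcal B_\sigma$, where
$$\eta_\sigma=4e^{-2\xi}(Y_e)_{12}(Y_e)_{21}=\frac2\kappa\,u\big(\xi+\tfrac{i\pi}2-i\theta\big)\,u\big(\xi-\tfrac{i\pi}2+i\theta\big), \tag{3.5}$$
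$$\mathcal B_\sigma=\frac i{\kappa^2}\,\frac{v_+(\xi)v_-(\xi')-v_-(\xi)v_+(\xi')}{\sinh(\xi-\xi')},\qquad v_\pm=e^\xi\,u\big(\xi\pm i\theta+\tfrac{i\pi}2\big)\,u\big(\xi\pm i\theta-\tfrac{i\pi}2\big). \tag{3.6}$$

## 4 $N_f$ matrix model

### 4.1 Matrix model

With $Q=b+1/b$, the squashed partition function is [1,6]
$$Z_b(N)=\frac1{N!}\int d^N\sigma\prod_{i<j}4\sinh(\pi b\sigma_{ij})\sinh\frac{\pi\sigma_{ij}}b\prod_{i,j}H_b(\sigma_{ij})\prod_iH_b(\sigma_i)^f,$$
$$\log H_b(\sigma)=\int_0^\infty\frac{dy}y\left[\frac{\sinh\frac{Qy}2\,\cos2\sigma y}{\sinh by\,\sinh\frac yb}-\frac Q{2y}\right].$$
Set $\sigma=Qx/4\pi$ and $\epsilon=(b^2-1)/(b^2+1)$, and use $\sinh(1+\epsilon)y\,\sinh(1-\epsilon)y=\sinh^2y-\sinh^2\epsilon y$. Squashing then multiplies the integrand of (2.1) by $1+\epsilon^2\mathcal O+O(\epsilon^4)$, where
$$\mathcal O=\sum_{i,j}(F_h+F_v)(x_{ij})+f\sum_iF_h(x_i),\qquad F_v(x)=\frac x2\coth\frac x2-\frac{x^2}{8\sinh^2\frac x2}.$$
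The Fourier transforms, understood as finite parts, are $\hat F_h=\pi^3q/\sinh^3\pi q$ and $\hat F_v=-\hat F_h\cosh\pi q$. The $i=j$ terms of $F_v$ come from the Jacobian $(1-\epsilon^2)^{-N/2}$. Thus $T=\langle\mathcal O\rangle$ and $c_T=-\frac{64}{\pi^2}\langle\mathcal O\rangle_N$, where the second average is taken at fixed $N$.

The transform of $1/\cosh s$ is $\pi/\cosh\frac{\pi q}2$. Comparing transforms gives
$$\mathcal O=-\tfrac12(h,h)+(h,h_0),\qquad h_0(s)=-\frac\kappa{2\cosh s}-\frac\kappa\pi s\tanh s,\qquad\hat h_0=\frac{\pi\kappa}{\sinh\pi q\,\sinh\frac{\pi q}2}. \tag{4.1}$$
In particular $\mathcal O<0$ pointwise. Define $h_{\rm cl}=\mu/\pi+h_0$ and $\eta=\langle h\rangle-h_{\rm cl}$. By (2.6),
$$T+\mu\langle N\rangle=\tfrac12(h_{\rm cl},h_{\rm cl})-\tfrac12(\eta,\eta)-\tfrac12\iint w\,(w-\mathcal B). \tag{4.2}$$
The three terms are understood with a common cutoff on $|s+s'|$. Their sum converges.

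### 4.2 Large $\mu$ solution

Let $|\mathrm{Im}\,\mu|\le\pi/4$ and $r=\log|\mu|$. We approximate $Y$ separately in three parts of the strip.

For $|\mathrm{Re}\,x|<r$ we use $Y^\psi$ with $\psi(x)=\exp\big(-i\int_0^{x-i\pi/2}h_{\rm cl}\big)$. The function $h_0$ is regular at $\pm i\pi/2$. One has $\psi(x+i\pi)=A(x)\psi(x)$, as is seen by comparing logarithmic derivatives and the limits at $+\infty$.

For $\mathrm{Re}\,x>r$ we use
$$Y^R=E^{\sigma_3}\,Y_e(\zeta-L)\,g^{\sigma_3},\qquad\zeta=\log(2\sinh x),\qquad g=\coth^{\kappa/2}\frac x2,\qquad E=\frac{\psi(x)}{g\,\psi_-(\zeta-L)}. \tag{4.3}$$
This solves (2.3) exactly, because $\zeta(x+i\pi)=\zeta+i\pi$, $g(x+i\pi)=1/g$, $Ag^2=e^{\mu-\kappa\zeta}$, and $E$ is $i\pi$-periodic. On the midline,
$$\zeta=\tfrac{i\pi}2+s+e^{-2s}+O(e^{-4s}),\qquad E=E_\infty\exp\big[i\lambda e^{-2(s-L)}+O(\mu e^{-4s})\big],\qquad\lambda=\frac{2L+1}{2\theta}e^{-2L}. \tag{4.4}$$
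The constant $E_\infty$ is $e^{-i\kappa L^2/2\pi}$ times a $\mu$-independent factor, so $E^{\pm2}\lesssim e^{L/2}$.

For $\mathrm{Re}\,x<-r$ we use the reflected solution $\sigma_1Y^R(i\pi-x)\sigma_1$.

Write $Y$ as $R$ times this piecewise approximation. Then $R$ is a bounded function on the cylinder $x\sim x+i\pi$ with three jumps. On the segment $[-r,r]$ the jump differs from $1$ by $\lesssim A^{-2}\lesssim e^{-3L}$. On the circle $\mathrm{Re}\,x=r$, (3.2) gives
$$Y^R(Y^\psi)^{-1}=1+c\,e^{2(\zeta-L)}\sigma_3+\begin{pmatrix}\lesssim e^{-3L}&\lesssim e^{-3L/2}\\\lesssim e^{-3L/2}&\lesssim e^{-3L}\end{pmatrix}. \tag{4.5}$$
The jump on the other circle is the reflection of (4.5).

In the variable $e^{2x}$ the circles have radii $|\mu|^{\pm2}$, so the Cauchy operator is bounded by a power of $|\mu|$. The small-norm theorem [16] therefore gives $R$ as a convergent Neumann series, whose terms beyond first order are $\lesssim e^{-3L}$. This constructs the matrix $Y$ required in Section 2. The circles can be moved freely, so the estimates hold uniformly on the midline.

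Since $e^{2\zeta}=e^{2x}-2+e^{-2x}$, the first-order diagonal part of $R$ is, up to constants,
$$c\,e^{-2L}(e^{2x}-e^{-2x})\,\sigma_3\ \text{ in the center},\qquad\mp2c\,e^{-2L}e^{\mp2x}\,\sigma_3\ \text{ on the right/left}. \tag{4.6}$$

We now insert this solution in (2.5) and (2.7). The factor $g$ cancels in $\mathcal B$, and it contributes to $\langle h\rangle$ exactly the term $-\kappa/(2\cosh s)$ of $h_{\rm cl}$. Expanding to first order in the deformations (4.4), we get
$$\eta(s)\simeq\eta_1(s-L)+\eta_1(-s-L),\qquad\mathcal B(s,s')\simeq\mathcal B_1(s-L,s'-L)+\mathcal B_1(-s-L,-s'-L), \tag{4.7}$$
$$\eta_1=\eta_e+e^{-2L}\partial_\xi(e^{-2\xi}\eta_e)+\lambda\eta_\sigma,$$
$$\mathcal B_1=\mathcal B_e+e^{-2L}\big[\partial_\xi(e^{-2\xi}\mathcal B_e)+\partial_{\xi'}(e^{-2\xi'}\mathcal B_e)\big]+\lambda\mathcal B_\sigma .$$

The errors in $\eta$ and $w\mathcal B$ are $\lesssim e^{-3L}$, for the following reasons.

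1. In the center, (4.6) gives $\eta=e^{-2L}(e^{2s}+e^{-2s})/\sin\theta$. On the right the same expression comes from (4.6) together with the exact pullback under $\zeta$ of the term $e^{2\xi}/\sin\theta$ in $\eta_e$. It equals the sum of the two leading tails in (4.7).
2. All other edge terms obey the bounds (3.4). Their second-order Taylor remainders are $\lesssim e^{-4s}e^{3(s-L)}$, where $s\ge r$ is the smaller argument. If an argument of $\mathcal B$ lies in the center, or the two arguments lie on opposite sides, then $w\mathcal B$ and its approximation are both already $\lesssim e^{-3L}$.
3. Off-diagonal entries enter (2.5) and (2.7) only in pairs. For $r\le s\le L$, those of $R-R(\infty)$ are $\lesssim e^{-2s-3L/2}$ and those of $Y^R\psi^{-\sigma_3}$ are $\lesssim e^{2s-3L/2}$. Their products contribute $\lesssim e^{-3L}$.

Beyond the edges the errors also decay exponentially in $|s|-L$. Hence (4.7) can be integrated with a total error $\lesssim e^{-3L}$.

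### 4.3 $\partial_b^2Z\big|_{b=1}$

We cut off the integrals at $|s|<\rho$ or $|s+s'|<2\rho$. The divergences are polynomials in $\rho-L$ and cancel in the sums, so we keep the constant term in $\rho-L$ of each piece.

Consider first $\pi\langle N\rangle=\int(h_{\rm cl}+\eta)$. We have $\int_{-\rho}^\rho h_0\to-\kappa\rho^2/\pi-5\pi\kappa/12$. By (B.1) and (B.2), the constant term of $\int\eta_e$ is $\frac\pi{8\kappa}+\frac{\pi\kappa}{12}$, and $\int\eta_\sigma=2\theta/\sin\theta$. The total derivative in $\eta_1$ integrates to $-e^{-2L}/\sin\theta$. Therefore
$$\langle N\rangle=C\mu^2+B+\frac{4L}{\pi\sin\theta}\,e^{-2L}+O(\mu^ne^{-3L}). \tag{4.8}$$
Integrating in $\mu$ gives (1.2). In particular $j=-\frac{4\mu+f}{2\pi\sin(2\pi/f)}e^{-4\mu/f}$, which is the conjecture of [4].

We turn to (4.2). Using $\int w=1$, $\int s^2w=\pi^2/3$ and $\int w^2=1/6$, the cutoff integrals tend to
$$(1,1)=2\rho,\qquad(1,h_0)=-\frac{\kappa\rho^2}\pi-\frac{\pi\kappa}2,\qquad(h_0,h_0)=\frac{2\kappa^2}{\pi^2}\Big(\frac{\rho^3}3-\frac{\pi^2\rho}{12}\Big)+c_0,\qquad\iint w^2=\frac\rho3,$$
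where $c_0=\mathrm{f.p.}\!\int\frac{dq}{2\pi}\,\hat w\,\hat h_0^2=\kappa^2\big(\frac13+\frac{3\pi^2}{16}\big)$.

For the remaining terms define
$$X_\delta[v]=\iint e^{-\delta(\xi+\xi')/2}\,v(\xi-\xi')\,\mathcal B_e,\qquad Z_\delta[v]=\iint e^{-\delta(\xi+\xi')/2}\,v(\xi-\xi')\,\eta_e(\xi)\eta_e(\xi')-X_\delta[v],$$
$$Z_\sigma=(\eta_e,\eta_\sigma)-\frac12\iint w\,\mathcal B_\sigma .$$
We write $Z_0$ for the constant term of $Z_\delta$ as $\delta\to0$, which agrees with the constant term in $\rho-L$.

There are three contributions at order $e^{-2L}$.

- The cross term between the two edges in $-\frac12(\eta,\eta)$ is $-e^{-2L}\big(\int e^{-\xi}\eta_e\big)^2$, because $w(s)\to e^{-s}$.
- The total derivatives in (4.7) can be moved onto $w$. Since $-(e^{-2\xi}-e^{-2\xi'})\,w'(\xi-\xi')=e^{-\xi-\xi'}(4w-1)$, they give $-e^{-2L}Z_2[4w-1]$.
- The terms proportional to $\lambda$ give $-2\lambda Z_\sigma$.

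The first contribution cancels part of the second, and we obtain
$$T+\mu\langle N\rangle=\frac C3\mu^3-\Big(\frac{7\kappa}{12}+\frac1{6\kappa}\Big)\mu+\frac{c_0}2-Z_0[w]-e^{-2L}\big(4Z_2[w]+X_2[1]\big)-2\lambda Z_\sigma+O(\mu^ne^{-3L}). \tag{4.9}$$
Appendix B evaluates the edge integrals:
$$Z_\sigma=-\frac\Lambda{\sin\theta},\qquad4Z_2[w]+X_2[1]=-\frac\Omega{\theta\sin\theta},\qquad\frac{c_0}2-Z_0[w]=t. \tag{4.10}$$
Subtracting $\mu$ times (4.8) from (4.9) gives (1.3).

The perturbative terms can be compared with earlier work. The coefficients of $\mu^3$ and $\mu$ reproduce the Airy function term found numerically in [6]. Formula (1.5) also makes sense at $f=1$, where it gives $t=-\frac1{12}-\frac{\pi^2}{64}$. This is the ABJM value $-\frac12\mathcal A''(1)$ of [14], with $\mathcal A(k)$ the constant map function.

At small $f$, $2t\simeq-2/(3f)$, in agreement with the coefficient $-.67$ quoted in [6]. The coefficients of $f$ and $f^2$ quoted there come from a truncated $\hbar$ expansion and differ from those of (1.5).

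### 4.4 $c_T$

To pass to fixed $N$ we need the whole circle $|e^\mu|=\mathrm{const}$, whereas (1.2) and (1.3) hold only in a sector. The Phragmén–Lindelöf principle covers the rest.

Let $\Phi$ be either $\Xi$ or $-\Xi T$. Both are entire in $e^\mu$ with nonnegative Taylor coefficients, by (4.1), so $|\Phi(\mu)|\le\Phi(\mathrm{Re}\,\mu)$. Put $J_p=\frac C3\mu^3+B\mu+\mathcal A$. Let $\Phi_0$ be the approximation to $\Phi$ given by (1.2) and (1.3), expanded to first order in $e^{-2L}$. For $\mu=\mu_0+i\varphi$ and $L_0=\mu_0/\kappa$,
$$|e^{J_p(\mu)}|=e^{J_p(\mu_0)}\,e^{-(\varphi/\pi)^2L_0}. \tag{4.11}$$

On the half-strip $\frac\pi4\le\varphi\le\frac{7\pi}4$ consider
$$\Delta(\mu)=\big[\Phi(\mu)-\Phi_0(\mu)-\Phi_0(\mu-2\pi i)\big]\,e^{-J_p(\mu-i\pi)}.$$
On both horizontal boundaries the bracket is $\lesssim e^{J_p(\mu_0)-49L_0/16}$, so $\Delta\lesssim e^{-5L_0/2}$ there. In the interior $\Delta$ grows at most exponentially, and so the same bound holds throughout. The bracket is therefore $\lesssim e^{J_p(\mu_0)-5L_0/2}$ on the whole half-strip.

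Now apply Cauchy's formula on the circle through the saddle point
$$\mu_0=\mu_*=\sqrt{(N-B)/C}. \tag{4.12}$$
The terms $\Phi_0(\mu)$ and $\Phi_0(\mu-2\pi i)$ combine into one integral over $|\varphi|\le\frac{7\pi}4$. By (4.11) it can be extended to the full vertical line within the same error. The resulting integrals are Airy functions:
$$[\![\mu^ke^{-2mL}]\!]\equiv\int_{\mu_*+i\mathbb R}\frac{d\mu}{2\pi i}\,e^{\frac C3\mu^3+(B-N)\mu}\,\mu^ke^{-2mL}=(-\partial_N)^k\,C^{-\frac13}\mathrm{Ai}\Big[C^{-\frac13}\Big(N+\frac{4m}f-B\Big)\Big]. \tag{4.13}$$

We remove the $\mu^3$ term of $T$ using $[\![C\mu^2\phi]\!]=[\![(N-B)\phi-\phi']\!]$ with $\phi=\mu(1+j)$. The final result is
$$\boxed{\;\frac{\pi^2c_T}{64}=\Big(\frac{2N}3+\frac f4+\frac1{2f}\Big)\frac{[\![\mu(1+j)]\!]}{[\![1+j]\!]}-\frac23-t+\frac{\big[\!\big[\big(\frac43L^2-(2L+1)\Lambda-\Omega\big)e^{-2L}\big]\!\big]}{\theta\sin\theta\,[\![1]\!]}\;} \tag{4.14}$$
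with an error $O\big(N^ne^{-\frac52\pi\sqrt{2N/f}}\big)$. Dropping the $e^{-2L}$ terms gives the formula of [6], with its constant now equal to $-64t/\pi^2$.

To extract (1.6), use the saddle point expansion $[\![\phi]\!]/[\![1]\!]=\phi-\phi''/(4C\mu)+O(\phi/\mu^2)$ at $\mu=\mu_*$. The instanton part of the first term of (4.14) is $-\frac13\big(\mu j'-j'''/4C\big)+O(e^{-2L})$. Since $\mu j'=4L^2e^{-2L}/(\theta\sin\theta)$, it cancels the $\frac43L^2$ term up to $O(e^{-2L})$. What remains at leading order is $-2L\Lambda e^{-2L}/(\theta\sin\theta)$, with $L=\pi\sqrt{2(N-B)/f}$. This is (1.6). For $f=3$ one has $\Lambda=0$, so the $\sqrt N$ term is absent.

## 5 Conclusion

We have computed $c_T$ in the $N_f$ model through its first non-perturbative order, for all $N_f\ge3$. The two-body operator of [6] is quadratic in the field $h$, whose correlators follow exactly from a $2\times2$ matrix. The instanton then arises from the way each edge of the gas responds to the center and to the other edge.

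Our derivation does not cover $N_f=2$, where the $e^{-2\mu}$ terms are as large as the ones we kept. We also have not computed higher instantons, although the Neumann series of Section 4.2 is a natural starting point.

It would be interesting to reproduce (1.3) in the bulk. This would require extending the M2-brane prescription of [13] to $S^7/\mathbb Z_{N_f}$ with its orbifold locus. The constants $\Lambda$ and $\Omega$ give two tests of such an extension for each $N_f$.

## A The double sine function

For $0<\mathrm{Re}\,z<1+\kappa$ define
$$\log S(z)=\int_0^\infty\frac{dy}y\left[\frac{\sinh(2z-1-\kappa)y}{2\sinh y\,\sinh\kappa y}-\frac{2z-1-\kappa}{2\kappa y}\right]. \tag{A.1}$$
This function continues meromorphically [18] and obeys
$$S(z+1)=\frac{S(z)}{2\sin\theta z},\qquad S(z+\kappa)=\frac{S(z)}{2\sin\pi z},\qquad S(z)S(1+\kappa-z)=1 .$$
Near zero $S(z)\simeq2\pi z/\sqrt\kappa$, and (A.1) gives
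$$\ell\equiv\partial_z^3\log\frac{S(z)}z\Big|_{z=0}=4\int_0^\infty dy\,y^2(\coth y\coth\kappa y-1).$$

We use
$$a(p)=\frac1{S(\frac12+ip)}, \tag{A.2}$$
whose poles lie at $p=i(\frac12+m+m'\kappa)$ with integers $m,m'\ge0$. It satisfies $\overline{a(p)}=a(-\bar p)$ and
$$a(p-i\kappa)=2\cosh(\pi p)\,a(p),\qquad a(p-i)=2\sin\theta(\tfrac12+ip)\,a(p),\qquad a(p)a(-p)=W(p)\equiv\frac1{2\cosh\pi p}.$$

Evaluating (A.1) by residues gives, for $\mathrm{Re}\,p\to+\infty$ and $f\ge3$,
$$a(p)=\nu_0\,e^{i\theta p^2/2-\pi p/2}\big[1+c\,e^{-2\theta p}+O(e^{-3\theta p})\big],\qquad|\nu_0|=1. \tag{A.3}$$
The value of $c$ also follows from the shift by $i$. The shift by $i\kappa$ extends (A.3) to $\mathrm{Re}\,p\ge0$, away from the positive imaginary axis, at the cost of a factor $e^{O(|\mathrm{Im}\,p|)}$ in the error.

The hyperbolic Ramanujan integral [19] states that, for $\mathrm{Im}\,q<1$ and $|2\gamma|<\pi+\theta\,\mathrm{Im}\,q$,
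$$J_\gamma(q)\equiv\int dp\,e^{-2\gamma p}\,a(p+\tfrac q2)\,a(-p+\tfrac q2)=\frac{\sqrt\kappa\,S(\kappa-iq)}{S\big(\frac{\kappa-iq}2+\frac\gamma\theta\big)\,S\big(\frac{\kappa-iq}2-\frac\gamma\theta\big)}. \tag{A.4}$$
By convolution, $2\pi J_\gamma$ is the Fourier transform of $u(\xi+i\gamma)u(\xi-i\gamma)$. For $J\equiv J_{\pi/2}$, the functional equations give
$$J(q)J(-q)=\frac{\kappa\coth\frac{\theta q}2}{2\sinh\pi q},\qquad J(i+q)J(i-q)=\frac\kappa{4\sinh\pi q\,\sinh\theta q},$$
$$J(q-i)J(-q-i)=\frac{\kappa\sinh\theta q}{\sinh\pi q}\,\frac{\cosh\theta q+\cos\theta}{\cosh\theta q-\cos\theta},\qquad\frac{J_{\pi/2-\theta}(q)}{J(q)}=-\frac{\sinh\frac{\theta q}2}{\sinh(\frac{\theta q}2-i\theta)}. \tag{A.5}$$

## B Edge integrals

Moving the pole in (3.3) to the other side of the contour subtracts $D$. Then (2.5) gives $\hat h_e=i\theta J/\sinh\theta q$ for $0<\mathrm{Im}\,q<1$. The transform of $\eta_e$ is the continuation of this function to $-2<\mathrm{Im}\,q<0$. Together with (3.5) and (3.6), we have
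$$\hat\eta_e=\frac{i\theta J(q)}{\sinh\theta q},\qquad\hat\eta_\sigma=4\theta J_{\pi/2-\theta}(q),\qquad\hat v_\pm=2\pi e^{\mp\theta(q+i)}J(q+i), \tag{B.1}$$
where the last formula holds for small negative $\mathrm{Im}\,q$. Near $q=0$,
$$\hat\eta_e=-\frac\kappa\pi\Big[\frac1{q^2}-\frac{\theta^2}8-\frac{\pi^2}{12}+\frac{i\ell}8q+O(q^2)\Big]. \tag{B.2}$$

We abbreviate $\mathsf s=\sin\frac\theta2$. The elementary integrals below follow by differentiating
$$\mathrm{f.p.}\!\int\frac{e^{\beta q}\,dq}{\sinh^2\pi q}=-\frac\beta\pi\cot\frac\beta2,\qquad\int\frac{e^{\beta q}\,dq}{\cosh^2\frac{\pi q}2}=\frac{4\beta}{\pi\sin\beta}.$$

### B.1 $Z_\sigma$

Parseval's formula and (A.5) give
$$(\eta_e,\eta_\sigma)=\frac{\pi\theta}{2\sin\theta}\int_{\mathbb R+i0}\frac{q\,dq}{\sinh^2\pi q}\Big[\coth\frac{\theta(q-2i)}2-\coth\frac{\theta q}2\Big].$$
Shift $q\to q+2i$ in the first term. Since $\coth\frac{\theta q}2/\sinh^2\pi q$ is odd, only residues at $q=0$ and $q=-i$ remain:
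$$(\eta_e,\eta_\sigma)=\frac1{\sin\theta}\Big[\frac{2\pi^2}3-\frac{\theta^2}6-\frac{\theta^2}{2\mathsf s^2}-\theta\cot\frac\theta2\Big].$$

For the other part of $Z_\sigma$, note that $w/\sinh s=1/(4\sinh s)+w'/2$. Its principal value transform is $\hat w_1=-\frac{i\pi}4\tanh\frac{\pi q}2+\frac{i\pi q^2}{2\sinh\pi q}$. Apply Parseval's formula to (3.6) with a regulator $e^{-\delta(\xi+\xi')/2}$. The regulator can be removed because $\hat w_1\sinh2\theta q$ has a double zero at $q=0$. We get
$$\frac12\iint w\mathcal B_\sigma=\frac{2\pi i}{\kappa^2}\int dq\,\hat w_1\sinh(2\theta q)\,J(i+q)J(i-q)=\pi\theta\int dq\,\cosh\theta q\,\Big[\frac1{8\cosh^2\frac{\pi q}2}-\frac{q^2}{2\sinh^2\pi q}\Big].$$
This equals $\big(\frac{\theta^2}{2\mathsf s^2}-\theta\cot\frac\theta2\big)/\sin\theta$. Hence
$$Z_\sigma=\frac1{\sin\theta}\Big[\frac{2\pi^2}3-\frac{\theta^2}6-\frac{\theta^2}{\mathsf s^2}\Big]=-\frac\Lambda{\sin\theta}.$$

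### B.2 $Z_2$ and $X_2$

Insert (3.3) in (2.7) and set $\alpha,\beta=(q\pm y)/2$. For $0<\delta\le2$,
$$X_\delta[v]=\frac\pi{2\kappa^2}\iint dq\,dy\,\frac{\hat v(q)\,e^{-\pi y}\,I_\delta(q,y)}{\sinh^2\theta y+\sin^2\frac{\theta\delta}2}, \tag{B.3}$$
$$I_\delta=\int dp\;a(p+\alpha-\tfrac{i\delta}2)\,a(p-\alpha-\tfrac{i\delta}2)\,a(-p+\beta)\,a(-p-\beta).$$

The integral $I_0$ is a total difference. Let
$$\phi(p)=a(p+\alpha-i\kappa)\,a(p-\alpha-i\kappa)\,a(-p+\beta)\,a(-p-\beta).$$
This function is analytic for $0\le\mathrm{Im}\,p\le\kappa$, and $\phi(p)-\phi(p+i\kappa)$ is $4\sinh\pi q\sinh\pi y$ times the integrand of $I_0$. By (A.3), as $p\to\pm\infty$,
$$\phi=e^{\pm i\theta qy}\big[1\pm4c\sinh\theta q\,\sinh\theta y\;e^{\mp2\theta p}+O(e^{\mp3\theta p})\big].$$
Apply Cauchy's theorem in this strip to $\phi$ and to $e^{\pm2\theta p}\phi$. Writing $I^\pm$ for $I_0$ with $e^{\pm2\theta p}$ inserted, we find
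$$I_0=\frac{\kappa\sin\theta qy}{2\sinh\pi q\,\sinh\pi y},\qquad I^\pm=\frac{\kappa\sinh\theta q\,\sinh\theta y\;e^{\pm i\theta qy}}{2\sin\theta\,\sinh\pi q\,\sinh\pi y}. \tag{B.4}$$

The shift of $a$ by $i$ gives $I_2=2\cosh\theta(q+y)\,I_0-e^{-i\theta}I^+-e^{i\theta}I^-$. Partial fractions then yield
$$\frac{I_2}{\sinh^2\theta y+\sin^2\theta}=\frac{\kappa\,[\omega(y-i)-\omega(y+i)]}{2i\sin\theta\,\sinh\pi q\,\sinh\pi y},\qquad\omega(y)=\frac{\sin\theta qy}{\sinh\theta y}.$$
This is even in $y$, so in (B.3) we may replace $e^{-\pi y}$ by $\cosh\pi y$. The $y$ integral reduces to the poles of $\coth\pi y$ at $y=0,\pm i$:
$$X_2[v]=\frac\theta{2\sin\theta}\int dq\,\frac{\hat v(q)}{\sinh\pi q}\Big(q+\frac{\sinh\theta q}{\sin\theta}\Big).$$
Taking $\hat v=2\pi\delta(q)$ and $\hat v=\hat w$ gives
$$X_2[1]=\frac\theta{\sin\theta}\Big(1+\frac\theta{\sin\theta}\Big),\qquad X_2[w]=\frac\theta{2\sin\theta}\Big[\frac13+\frac1{\sin\theta}\Big(\frac\theta{2\mathsf s^2}-\cot\frac\theta2\Big)\Big]. \tag{B.5}$$

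For the $\eta_e\eta_e$ part of $Z_2[w]$, let $m(q)=1/(\sinh^2\pi q\,\sinh^2\frac{\theta q}2)$ and $M=\mathrm{f.p.}\!\int m\,dq$. Then (B.1) and (A.5) give
$$Z_2[w]+X_2[w]=\frac{\pi\theta}2\int\frac{q\sinh\theta q\;dq}{\sinh^2\pi q\,(\cosh\theta q-\cos\theta)^2}=\frac{\pi\theta}{8i\sin\theta}\int dq\,q\,[m(q-i)-m(q+i)].$$
Shifting the two contours back and collecting the residues at $0$ and $i$, we obtain
$$Z_2[w]+X_2[w]=\frac\theta{4\sin\theta}\Big[\pi M-\frac{4\pi^2}{3\theta^2}-\frac13-\frac1{\mathsf s^2}\Big]. \tag{B.6}$$

The function $m$ has period $if$. Integrating $q\,m(q)$ around one period strip, and using $\sum_{r=1}^{f-1}\sin^{-2}\frac{\pi r}f=\frac{f^2-1}3$, gives
$$M=\frac{4f}{3\pi}-\frac4{f^2}\sum_{r=1}^{f-1}r\,c_r .$$
Finally, (B.5) and (B.6) combine to
$$-\theta\sin\theta\,\big(4Z_2[w]+X_2[1]\big)=\frac{4\pi^2}3+\frac{\theta^3}2c_1-\pi\theta^2M=\Omega .$$

### B.3 $Z_0$

The $\eta_e\eta_e$ part of $Z_\delta[w]$ is $\int\frac{dq}{2\pi}\,\hat w(q)\,\hat\eta_e(q-\frac{i\delta}2)\,\hat\eta_e(-q-\frac{i\delta}2)$. Move the contour above the pole at $q=i\delta/2$ and use (B.2) for the residue. The constant term as $\delta\to0$ is
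$$\frac{\kappa^2\ell}{8\pi^2}+K,\qquad K=\frac\kappa4\,\mathrm{f.p.}\!\int\frac{y\coth\frac y2\;dy}{\sinh^2\kappa y\,\sinh^2y}.$$
Parseval's formula, applied to the two factors $1/\sinh^2$, gives
$$\frac{\kappa^2\ell}{8\pi^2}=K'\equiv\frac\kappa{16}\,\mathrm{f.p.}\!\int\frac{dy}{\sinh^2\kappa y\,\sinh^2y}.$$

In (B.3) the contour is pinched at $y=0$. The result is a finite part at $\delta=0$ plus the term $\delta^{-1}\int dq\,\hat w\,I_\delta(q,0)$. By (B.4) and an integration by parts, the finite part is
$$\frac14\,\mathrm{f.p.}\!\int dy\,\frac{\coth\kappa y}{\sinh^2y}\,\partial_y\Big(y\coth\frac y2\Big)=K+\frac12\,\mathrm{f.p.}\!\int dy\;y\coth\kappa y\,\frac{\cosh y\,(1+\cosh y)}{\sinh^4y}.$$

For the pinch term, write $a=\sqrt W\,e^{i\vartheta}$ on the real line. Equation (A.1) gives
$$\vartheta'(p)=-\,\mathrm{f.p.}\!\int_0^\infty dy\,\frac{\coth\kappa y\,\cos2py}{\sinh y}.$$
The convolution of $\hat w$ with $W$ is $\pi(p^2+\frac14)W$. Expanding $I_\delta(q,0)$ to first order in $\delta$, the constant term is therefore
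$$\pi\int dp\,\big(p^2+\tfrac14\big)W^2\vartheta'=-\frac18\,\mathrm{f.p.}\!\int dy\,\coth\kappa y\,\Big(\frac{\cosh y}{\sinh^3y}-\frac y{\sinh^4y}\Big)=K'+\frac18\,\mathrm{f.p.}\!\int dy\,\frac{y\coth\kappa y}{\sinh^4y}.$$

Both $K$ and $K'$ cancel in $Z_0[w]$. What remains is
$$-Z_0[w]=\frac18\,\mathrm{f.p.}\!\int dy\;y\coth\kappa y\,\frac{(1+2\cosh y)^2}{\sinh^4y},$$
which completes (4.10).
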